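\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\flo}[1]{{\left\lfloor{#1}\right\rfloor}}
\newcommand{\cei}[1]{{\left\lceil{#1}\right\rceil}}
\newcommand{\cir}{\operatorname{circ}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Consecutive odd cycle lengths and the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n_0(d,g)$ be the Moore bound for degree $d$ and girth $g$. We prove that every non-bipartite 2-connected graph of girth $g$ with average degree $d\ge4$, or minimum degree $d\ge 3$, contains $(\frac12-o(1))\,n_0(d,g)$ cycles of consecutive odd lengths, where $o(1)\to0$ as $g\to\infty$, uniformly in $d$. This improves a theorem of J.~Ma by a factor exponential in $g$ and answers his question about minimum degree three. The thresholds $4$ and $3$ are best possible, and a constant larger than $\frac12$ would improve the Moore bound itself.
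\end{abstract}

\section{Introduction}
Degree conditions force the cycle lengths of a graph to contain arithmetic progressions. Bondy and Vince \cite{BV} found two lengths differing by one or two whenever the minimum degree is at least three, and Verstra\"ete \cite{V} showed that average degree $8k$ gives $k$ consecutive even lengths. Large girth gives many more. Sudakov and Verstra\"ete \cite{SV} obtained $k^{\flo{(g-1)/2}}$ consecutive even lengths from average degree $192(k+1)$ and girth $g$. J.~Ma \cite{Ma} obtained the same number of consecutive odd lengths from average degree $456k$, provided that the graph is 2-connected and not bipartite. He also asked, for both parities, whether minimum degree three suffices for $k$ consecutive lengths once the girth is large.

Sharp minimum degree conditions that do not involve the girth were later found in \cite{LiuMa,GHLM}. For large average degree, Liu and Montgomery \cite{LM} found long intervals of even lengths with a small left endpoint, and Liu, Yu and Zeng \cite{LYZ} strengthened their result. Recently F.~Ma \cite{FMa} answered the even case of the question above, with $\Omega(g^{10})$ consecutive even lengths at minimum degree three.

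The natural benchmark for these problems is the {\it Moore bound}
$$n_0(d,2r+1):=1+d\sum_{i=0}^{r-1}(d-1)^i,\qquad n_0(d,2r):=2\sum_{i=0}^{r-1}(d-1)^i,$$
a lower bound on the order of a graph with average degree $d$ and the given girth. For $d\ge3$,
\begin{equation}\label{eq:moore}
(d-1)^{\flo{(g-1)/2}}\le n_0(d,g)\le 4(d-1)^{\flo{(g-1)/2}}.
\end{equation}
The theorems of \cite{SV,Ma} lose a constant factor in the degree, so they fall short of $n_0(d,g)$ by a factor exponential in $g$. We remove this loss. A graph on $n_0(d,g)$ vertices has room for only $n_0(d,g)/2$ odd lengths, and asymptotically we find this many.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is $g_0$ such that the following holds for all $g\ge g_0$. Let $G$ be a non-bipartite 2-connected graph of girth at least $g$. Suppose that $G$ has average degree at least $d$ for a real number $d\ge4$, or minimum degree at least $d=3$. Then $G$ contains at least $(\frac12-\varepsilon)\,n_0(d,g)$ cycles of consecutive odd lengths.
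\end{thm}

\noindent Neither threshold can be lowered. Take a connected $r$-regular bipartite graph of large girth, subdivide one edge twice and subdivide every other edge once. The result is 2-connected and non-bipartite, has minimum degree two, and has average degree tending to $4$ as $r\to\infty$. All its odd cycle lengths are $1$ modulo $4$. It follows that for large girth the constant $456$ of \cite{Ma} can be replaced by $2$ and, as the case $k=2$ shows, by nothing smaller.

Our second theorem is essentially sharp whether or not the Moore bound is. Write $\cir(F)$ for the length of a longest cycle in $F$.

\begin{thm}\label{thm:circ}
There is an absolute constant $\kappa$ with the following property. If $\varepsilon>0$ and $g$ is large in terms of $\varepsilon$, then every graph $G$ as in Theorem \ref{thm:main} has a subgraph $F$ of average degree at least $(1-\kappa/g)d$ such that $G$ contains at least $(\frac12-\varepsilon)\cir(F)$ cycles of consecutive odd lengths.
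\end{thm}

\noindent So at large girth, forcing $t$ consecutive odd lengths takes essentially the same average degree as forcing a single cycle of length at least $2t$; see Section 3.

For bounded $g$, the theorem of \cite{Ma} gives $\Omega(n_0(d,g))$ lengths if $d\ge456$, and a single odd cycle does so if $d<456$. Hence Theorem \ref{thm:main} yields a bound for all degrees and girths.

\begin{coro}\label{coro:all}
There is an absolute constant $c>0$ such that every non-bipartite 2-connected graph of girth $g$, with average degree $d\ge4$ or minimum degree $d\ge3$, contains at least $c(d-1)^{\flo{(g-1)/2}}$ cycles of consecutive odd lengths.
\end{coro}

\noindent In particular, minimum degree three and girth $2\log_2k+O(1)$ give $k$ consecutive odd lengths in such a graph. This answers the odd case of the question in \cite{Ma}.

\medskip

Graphs are finite and simple, and logarithms are natural. We write $|F|$ and $e(F)$ for the numbers of vertices and edges of $F$, and $N_F(A)$ for the set of vertices outside $A$ with a neighbor in $A$. A subgraph sometimes stands for its vertex set. An {\it $(A,B)$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last. For finite sets of integers, $I+J:=\{i+j:i\in I,\ j\in J\}$. The {\it gaps} of $I$ are the differences between its consecutive elements, and its {\it span} is $\max I-\min I$.

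Both theorems are proved in Section 2. Section 3 discusses sharpness and even lengths.

\section{The proof}
We use two known results. Throughout, $h:=\flo{(g-1)/2}$.

\begin{lem}[Alon, Hoory and Linial \cite{AHL}]\label{lem:AHL}
A graph $F$ of girth at least $g$ and average degree at least $d\ge2$ has $|F|\ge n_0(d,g)\ge(d-1)^h$. If $F$ has minimum degree at least two, then also
\begin{equation}\label{eq:entropy}
\log|F|\ge \frac{h}{2e(F)}\sum_{v}d_F(v)\log(d_F(v)-1).
\end{equation}
\end{lem}

\noindent Inequality \eqref{eq:entropy} comes from the proof in \cite{AHL}. To see it directly, start a non-backtracking random walk on a uniformly random directed edge. Every later edge is again uniform. Given the first edge, the entropy of the next $h$ steps is therefore the right side of \eqref{eq:entropy}, and these steps are determined by the last vertex.

\begin{lem}[Krivelevich \cite{K}]\label{lem:K}
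Let $k\ge1$ and $t\ge2$ be integers. If $|F|>k$ and $|N_F(A)|\ge t$ whenever $k/2\le|A|\le k$, then $\cir(F)>t$.
\end{lem}

Let $G$ be as in Theorem \ref{thm:main}. Asymptotic notation refers to $g\to\infty$ and is uniform in $G$ and $d$. In Step 1 we find an expanding subgraph $H$ with almost no loss of degree. In Steps 2--4 we turn a longest cycle of $H-W$, for a certain small set $W$, into about half as many consecutive odd lengths as it has vertices. In Step 5 we show that this cycle is asymptotically at least as long as the Moore bound.

Step 1 is a form of the sublinear expansion of Koml\'os and Szemer\'edi \cite{KS}; a version that controls the vertices of degree less than three appears in \cite{FMa}. Adjusting lengths by short cycles with large trees attached is the method of Liu and Montgomery \cite{LM}, which F.~Ma \cite{FMa} adapted to minimum degree three. The proofs of Lemma \ref{lem:connect} and Claim 1 also follow ideas of \cite{LM}.

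\bigskip

\noindent{\bf Step 1. An expanding subgraph.}

\smallskip

If $d\ge4$, we may increase $d$ to the maximum average degree of a subgraph of $G$. For a nonempty subgraph $F$, let $z(F)$ be its number of vertices of degree at most two, and put
$$\beta(F):=\begin{cases}z(F)&\text{if }d=3,\\ z(F)+|F|-2e(F)/d&\text{if }d\ge4.\end{cases}$$
In both cases $z(F)\le\beta(F)$ and $2e(F)\ge d(|F|-\beta(F))$. Some induced subgraph $G_0$ has $\beta(G_0)=0$. For $d=3$ take $G$ itself. For $d\ge4$ take a smallest subgraph of average degree $d$, whose minimum degree exceeds $d/2$.

Write $n_0:=n_0(d,g)$ and define the decreasing function
$$\gamma(x):=\frac1{100\log^2(x+2)}+\frac1{g^2}\sqrt{\frac{n_0}{n_0+x}}.$$
Let $H$ be a smallest nonempty induced subgraph with $\beta(H)\le\gamma(|H|)|H|$, and let $n:=|H|$. The average degree of $H$ is at least $2.9$, so $n\ge1.9^h$. Thus $g=O(\log n)$ and $\gamma(n)=O(g^{-2})$. It follows that
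\begin{equation}\label{eq:H}
z(H)=O(n/g^2),\qquad 2e(H)\ge(1-O(g^{-2}))dn,\qquad n\ge(1-o(1))n_0.
\end{equation}
The last inequality uses Lemma \ref{lem:AHL} and the fact that $n_0$ is a polynomial of degree $h$ in $d-1$ with nonnegative coefficients.

\begin{lem}\label{lem:expand}
There is an absolute constant $\alpha>0$ such that every set $A\subseteq V(H)$ of size $a$, where $1\le a\le n/2$, has $|N_H(A)|\ge\alpha a/\log^3(a+2)$. If moreover $a\ge n/5$, then $|N_H(A)|\ge\alpha\sqrt{nn_0}/g^2$.
\end{lem}

\begin{proof}
Let $S:=N_H(A)$. Since $n_0\le2n$, we may assume that $|S|<a/2$. Then $H_1:=H[A\cup S]$ and $H_2:=H-A$ are nonempty and smaller than $H$. They cover all edges of $H$, and each vertex outside $S$ lies in exactly one of them and keeps its degree there. Hence $\beta(H_1)+\beta(H_2)\le\beta(H)+3|S|$. By the minimality of $H$,
$$3|S|\ge\gamma(|H_1|)|H_1|+\gamma(n)(n-a)-\gamma(n)n\ge a\big(\gamma(3a/2)-\gamma(2a)\big).$$
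The mean value theorem, applied to the two terms of $\gamma$, gives the two bounds.
\end{proof}

Put $\lambda:=\cei{\log^6n}$. A {\it bush} is a tree in $H$ of order $\cei{n^{0.95}}$ and radius at most $\lambda$.

\begin{lem}\label{lem:connect}
Let $W,X,Y\subseteq V(H)$.
\begin{itemize}
\item[(a)] If $|X|,|Y|>\lambda|W|$, then $H-W$ has an $(X,Y)$-path with at most $\lambda$ vertices.
\item[(b)] If $|X|,|Y|\ge m\ge\lambda^2|W|$, then there are at least $m/(2\lambda^2)$ disjoint such paths.
\item[(c)] If $|W|\le n/(5\lambda)$, then $H-W$ contains a bush.
\end{itemize}
\end{lem}

\begin{proof}
All neighborhoods and balls are taken in $H-W$. By Lemma \ref{lem:expand}, a set $A\subseteq V(H-W)$ with $(\lambda-1)|W|<|A|\le n/2$ has at least $\alpha|A|/(2\log^3n)$ neighbors. So for some $\rho=O(\log^4n)$, the ball of radius $\rho$ around any set of more than $(\lambda-1)|W|$ vertices has more than $n/2$ vertices. Applying this to $X\setminus W$ and $Y\setminus W$ proves (a). Part (b) follows by applying (a) repeatedly, adding each path found to $W$.

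For (c), suppose that the ball of radius $r$ around a set $A$ has more than $n/2$ vertices. For some $A'\subseteq A$ of size $\cei{|A|/2}$, the ball of radius $r$ around $A'$ has more than $n/4$ vertices, so the ball of radius $r+\rho$ has more than $n/2$. Start from $A=V(H-W)$ and halve $\cei{\log_2n}$ times. We reach a single vertex whose ball of radius $\lambda$ has more than $n/2$ vertices.
\end{proof}

\begin{lem}\label{lem:robust}
If $W\subseteq V(H)$ and $|W|\le n^{0.91}$, then only $O(n/g)$ edges of $H$ meet $W$, and
\begin{equation}\label{eq:circ}
\cir(H-W)\ge\frac{\alpha}{10}\max\left\{\frac n{\log^3n},\ \frac{\sqrt{nn_0}}{g^2}\right\}.
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq:circ} follows from Lemma \ref{lem:expand} and Lemma \ref{lem:K} with $k=\flo{n/2}$.

By Lemma \ref{lem:connect}(a) and (c), $H-W$ has at most $\lambda|W|+1$ components. Take a spanning tree of each, and attach the edges from that component to $W$ as pendant edges with distinct leaves. All but at most one of these leaves can be paired by edge-disjoint paths of the tree, by choosing a pairing of least total length. Together with the edges inside $W$, this gives edge-disjoint trails of $H$ with both ends in $W$, each having at most two edges that meet $W$.

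Only $O(n/g)$ of the trails are longer than $g/100$. View the others as the edges of a multigraph on $W$. A cycle of length less than $100$ in it, including a loop or a double edge, would give a closed trail of length less than $g$ in $H$. So by Lemma \ref{lem:AHL} it has at most $|W|^{50/49}\le n^{0.93}$ edges. Since $g=O(\log n)$, the lemma follows.
\end{proof}

\medskip

\noindent{\bf Step 2. A short cycle with two exits.}

\begin{lem}\label{lem:short}
Let $U\subseteq V(H)$ with $|U|\le\lambda^9$. Then $H-U$ has a cycle $C$ with $|C|\le\lambda$ and vertices $x,y\in V(C)$ with the following properties. The lengths of the two $(x,y)$-paths of $C$ differ by one or two. For every vertex $v$, one of $x,y$ is the root of a tree in $H-U-v$ that has depth at most $\lambda$, more than $\lambda^{11}$ vertices, and no other vertex on $C$.
\end{lem}

\begin{proof}
Let $H':=H-U$ and $M:=\lambda^{11}$, and let $R$ be a sufficiently large absolute integer constant. Call a set $A\subseteq V(H')$ of size $a$ a {\it trap} if $2^R\le a\le M$, the graph $H[A]$ is connected with radius at most $\log^6a$, and $|N_{H'}(A)|\le a/\log^4a$. Every vertex of a trap has degree at most $2M$ in $H'$.

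\medskip
\noindent{\bf Claim 1.} {\it The traps cover at most $n^{o(1)}$ vertices.}
\smallskip

Fix $a$, and let $\cA$ be a maximal family of disjoint traps of size $a$. For $1\le t\le a^{200}$, any $t$ members of $\cA$ have more than $t$ neighbors in $U$ altogether. Otherwise their union has $ta\le n/2$ vertices and at most $2ta/\log^4a$ neighbors in $H$, which contradicts Lemma \ref{lem:expand} as $R$ is large.

If $a\ge\sqrt{\log n}$, then taking $t=\lambda^9$ shows that $|\cA|<\lambda^9$. Suppose that $a<\sqrt{\log n}$. As $H$ has no 4-cycle, at most $|U|^2$ vertices have two or more neighbors in $U$. A member of $\cA$ avoiding these vertices has at most $a$ neighbors in $U$. Taking $t=a$ shows that fewer than $a$ such members have the same neighborhood in $U$. So $|\cA|\le|U|^2+a(|U|+1)^a$. In both cases $|\cA|\le n^{o(1)}$.

Every trap of size $a$ meets a member of $\cA$. By the bounds on radius and degree, these traps cover at most $M|\cA|(2M)^{2\log^6M+1}\le n^{o(1)}$ vertices. Summing over $a$ proves Claim 1.

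\medskip

Let $V_0:=V(H')$, and let $V_{i+1}$ be the set of vertices of degree at least three in $H[V_i]$. By \eqref{eq:H} and Lemma \ref{lem:robust}, $|V_0\setminus V_1|=o(n)$. Each vertex of $V_{i+1}\setminus V_{i+2}$ has a neighbor in $V_i\setminus V_{i+1}$, so $|V_{i+1}\setminus V_{i+2}|\le2|V_i\setminus V_{i+1}|$. Passing from $H[V_i]$ to $H[V_{i+1}]$ loses at most $2|V_i\setminus V_{i+1}|$ edges. Hence $H[V_R]$ contains all but $o(n)$ edges of $H$.

Call a vertex of $H'$ {\it good} if it lies in $V_R$ and in no trap, and {\it bad} otherwise. By Claim 1 the good vertices span at least $1.4n$ edges, so by Lemma \ref{lem:AHL} they span a cycle of length $O(\log n)$. Choose a shortest cycle $C$ of $H'$ subject to having at most $\sqrt{|C|}$ bad vertices. Then $g\le|C|\le\lambda$.

\medskip
\noindent{\bf Claim 2.} {\it Two vertices of $C$ joined by a path of length $q$ in $H'$ are at distance at most $16q^2$ on $C$.}
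\smallskip

By cutting the path at its vertices on $C$, we may assume that it has no inner vertex on $C$. Let its ends divide $C$ into arcs of lengths $p\le p'$, and suppose that $p>16q^2$. The path forms a cycle with each arc, and both cycles are shorter than $C$. So their numbers of bad vertices add up to more than $\sqrt p+\sqrt{p'}$. But this sum is at most
$$\sqrt{p+p'}+2q\le\sqrt{p'}+\sqrt p/2+2q<\sqrt{p'}+\sqrt p.$$
This proves Claim 2.

\medskip

Fewer than half of the vertices of $C$ are bad, so there are good vertices $x,y$ at distance $\flo{(|C|-1)/2}$ on $C$. The arcs between them differ in length by one or two. By Claim 2 their distance in $H'$ exceeds $2R$. Given $v$, we may therefore assume that $v$ is not within distance $R$ of $x$ in $H'$. Let $B_r$ be the ball of radius $r$ around $x$ in $H'-v-(V(C)\setminus\{x\})$.

As $x\in V_R$, it has an edge $xx_1\notin E(C)$ with $x_1\in V_{R-1}$. For $i<R$, each path $xx_1\dots x_i$ with $x_i\in V_{R-i}$ has at least two extensions into $V_{R-i-1}$. By the girth condition these paths form a tree. None of them returns to $C$, since Claim 2 would then give a cycle of length at most $R+16R^2<g$. Hence $|B_R|\ge2^R$, and in particular $R\le\log^6|B_R|$.

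Suppose that $a:=|B_r|\le M$ and $R\le r\le\log^6a$. As $x$ is good, $B_r$ is not a trap, so it has more than $a/\log^4a$ neighbors in $H'$. By Claim 2, at most $32(r+1)^2$ of them lie on $C$. Since $a\ge2^R$, we get $|B_{r+1}|\ge a+a/(2\log^4a)$, and so
$$\log^6|B_{r+1}|\ge\Big(\log a+\frac1{4\log^4a}\Big)^6\ge\log^6a+1\ge r+1.$$
By induction, $|B_r|>M$ for some $r\le\log^6M+1\le\lambda$. A breadth first search tree of this ball is as required.
\end{proof}

\medskip

\noindent{\bf Step 3. Adjusting lengths.}

\smallskip

The {\it weight} $\|K\|$ of a subgraph $K$ of $G$ is its number of vertices in $H$. A {\it gadget} is a subgraph $K$ of $G$ with two distinct {\it terminals} $x,y\in V(K)\cap V(H)$. We write $\cL(K)$ for the set of lengths of $(x,y)$-paths in $K$. {\it Anchors} of $K$ are disjoint trees $X,Y\subseteq H$ of depth at most $2\lambda$, rooted at $x$ and $y$, that meet $K$ only in their roots. Anchors can be trimmed to any smaller order. A bush has depth at most $2\lambda$ from any root.

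\begin{lem}\label{lem:menger}
Let $S\subseteq V(G)$, and let $Z_1,\dots,Z_{3\lambda^3}$ be disjoint bushes avoiding $S$. For each $i$, let $T_i$ be a subgraph of $G$ of weight at most $\lambda^3$ such that $T_i-v$ contains an $(S,Z_i)$-path for every vertex $v$. Then for some $i\ne j$, the graph $T_i\cup T_j$ contains two disjoint $(S,Z_i\cup Z_j)$-paths, one ending in $Z_i$ and one in $Z_j$.
\end{lem}

\begin{proof}
By Menger's theorem we may assume that $T_i$ consists of two disjoint $(S,Z_i)$-paths. Each $T_i$ meets at most $\lambda^3$ bushes, so there are $i\ne j$ such that $T_i$ misses $Z_j$ and $T_j$ misses $Z_i$. In $T_i\cup T_j$, identify the two vertices in $Z_i$ to a vertex $z_i$, and the two in $Z_j$ to a vertex $z_j$. No single vertex separates $S$ from $\{z_i,z_j\}$, so Menger's theorem gives the paths.
\end{proof}

\begin{lem}\label{lem:anchor}
Let $K$ be a gadget and let $U\subseteq V(H)\setminus V(K)$, with $m:=|U|+\|K\|\le\lambda^{10}$. Suppose that for every vertex $v$, some terminal is the root of a tree in $H-U-v$ that has depth at most $2\lambda$, more than $\lambda m$ vertices, and no other vertex in $K$. Then $K$ can be prolonged at its terminals, by two disjoint paths of $H-U$ with at most $2\lambda^3$ vertices in total, to a gadget $K'$ anchored by two bushes in $H-U$. The set $\cL(K')$ is a translate of $\cL(K)$.
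\end{lem}

\begin{proof}
Let $S$ be the set of terminals. Lemma \ref{lem:connect}(c) gives $3\lambda^3$ disjoint bushes $Z_i$ avoiding $U$ and $K$. For every $i$ and $v$, apply Lemma \ref{lem:connect}(a) to the given tree and $Z_i$. We obtain an $(S,Z_i)$-path in $H$ with at most $3\lambda$ vertices that avoids $U$, $v$ and $V(K)\setminus S$. Fix one such path $Q$, and let $T_i$ be the union of $Q$ and one such path for each $v\in V(Q)$. Now apply Lemma \ref{lem:menger}.
\end{proof}

Let $E:=\{0,2,4,\dots,2\lambda^2\}$.

\begin{lem}\label{lem:flex}
There are a set $U\subseteq V(H)$ with $|U|\le n^{0.71}$, a path $P$ in $H-U$ with ends $u,w$ and $n^{0.9}\le e(P)\le2n^{0.9}$, integers $\ell_1,\ell_2$ of opposite parities, and a finite set $I$ of integers, such that:
\begin{itemize}
\item[(i)] $I$ has gaps at most $8\lambda$ and span at least $n^{0.7}/2$;
\item[(ii)] if $J$ is the set of lengths of $(u,w)$-paths in $H-U$, then every element of $\{\ell_1,\ell_2\}+E+I+J$ is a cycle length of $G$;
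\item[(iii)] either $|\ell_1-\ell_2|\le3\lambda$, or all elements of $I+J$ have the same parity.
\end{itemize}
\end{lem}

\begin{proof}
We begin with the parity. If $H$ is non-bipartite, let $D$ be a shortest odd cycle of $H$. Otherwise let $D$ be an odd cycle of $G$ of least weight. Then $\|D\|\le3\lambda$. If not, two vertices of $H$ divide $D$ into arcs that each have more than $\lambda$ inner vertices in $H$. By Lemma \ref{lem:connect}(a) they are joined by a path of $H$ with at most $\lambda$ vertices. This path and one of the arcs form an odd closed walk, which contains an odd cycle contradicting the choice of $D$.

Take $3\lambda^3$ disjoint bushes $Z_i$ avoiding $D$. As $G$ is 2-connected, it has two disjoint $(D,Z_i)$-paths for each $i$. Whenever one of them has weight more than $2\lambda^2$, replace it by an initial segment of weight $2\lambda^2$ together with two disjoint paths of $H$ from this segment to $Z_i$, each with at most $\lambda$ vertices. These exist by two applications of Lemma \ref{lem:connect}(a). The resulting graphs $T_i$ satisfy the hypothesis of Lemma \ref{lem:menger} with $S=V(D)$. Adding the two paths from that lemma to $D$ gives a gadget $K_0$ of weight at most $3\lambda^3$, anchored by bushes. Here $\cL(K_0)=\{\ell_1,\ell_2\}$ with $\ell_1-\ell_2$ odd, and $|\ell_1-\ell_2|\le3\lambda$ if $H$ is non-bipartite. Everything added from now on lies in $H$.

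Next we append $2\lambda^2$ short cycles. Suppose that the current gadget $K$ has weight at most $\lambda^6$, and trim its anchors $X,Y$ to order $\lambda^8$. Apply Lemmas \ref{lem:short} and \ref{lem:anchor}, avoiding the vertices of $K\cup X\cup Y$ in $H$. We obtain a gadget $K'$ of weight at most $3\lambda^3$ with anchors $X',Y'$ of order $\lambda^8$, all disjoint from $K\cup X\cup Y$. The set $\cL(K')$ is a translate of $\{0,1\}$ or $\{0,2\}$.

Lemma \ref{lem:connect}(a) gives an $(X\cup Y,X'\cup Y')$-path avoiding $K\cup K'$. Extend it to the roots of the two anchors that it meets. This joins $K$ and $K'$ in series by a path with at most $5\lambda$ vertices, and the other two anchors serve for the new gadget. Each repetition adds weight at most $4\lambda^3$, so the weight stays below $\lambda^6$. At the end, $\cL(K)$ contains a translate of $\{\ell_1,\ell_2\}+E$. Any vertex misses one of the two anchors, so one more application of Lemma \ref{lem:anchor}, with no set to avoid, lets us assume that $X$ and $Y$ are bushes. Trim $Y$ to order $\cei{n^{0.93}}$.

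As long as $\|K\|\le n^{0.92}$, Lemma \ref{lem:connect} allows the following two operations.
\begin{itemize}
\item {\it Prolonging.} Take a bush $X'$ disjoint from $K\cup X\cup Y$ and an $(X,X')$-path avoiding $K\cup Y$, and extend this path to the root of $X$. This prolongs $K$ by a path of length between $1$ and $3\lambda$, and $X'$ replaces $X$.
\item {\it Closing.} Take an $(X,Y)$-path avoiding $K$ and extend it to both roots. This gives a path of length at most $5\lambda$ between the terminals with no inner vertex in $K$. We record this path but do not add it to $K$.
\end{itemize}
Prolong until the added edges first form a path $P$ of length at least $n^{0.9}$, and let $u,w$ be its ends. Then continue until at least $n^{0.7}$ further edges have been added, recording a closing path at the start and after each prolongation. Let $U$ consist of the vertices of $H-V(P)$ that lie in the final gadget or on a recorded path. Then $|U|=O(\lambda n^{0.7})$.

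For each recorded path, add its length to the number of edges appended after $P$ up to that time. These sums form a set satisfying (i). In every cycle formed by a recorded path and a path between the terminals of the gadget at that time, $P$ can be replaced by any $(u,w)$-path of $H-U$. So a suitable translate $I$ of this set satisfies (ii), with each element of $I+J$ being the length of a path in $H$ between the terminals of $K_0$. If $H$ is bipartite, all these lengths have the same parity. This proves (iii).
\end{proof}

\medskip

\noindent{\bf Step 4. From one long cycle to many lengths.}

\smallskip

Put $\sigma:=\cei{n^{0.6}}$. We reroute along pairs of paths whose ends are close together. Pairs of chords are used in a similar way in \cite{BGS}.

\begin{lem}\label{lem:pair}
Let $Q,Q'$ be disjoint nonempty subgraphs of $H-W$ whose components are paths with at least $\sigma$ vertices, and suppose that $m:=\min\{|Q|,|Q'|\}\ge\lambda^2|W|$. Then $H-W$ has two disjoint $(Q,Q')$-paths, each with at most $\lambda$ vertices, whose first vertices are at distance between $2\lambda$ and $\sigma$ in $Q$ and whose last vertices are at distance at most $\sigma$ in $Q'$.
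\end{lem}

\begin{proof}
Take at least $m/(2\lambda^2)$ disjoint $(Q,Q')$-paths from Lemma \ref{lem:connect}(b). Partition $Q$ and $Q'$ into at most $2|Q|/\sigma$ and $2|Q'|/\sigma$ subpaths with at most $\sigma$ vertices each. There are at most $4mn^{-0.2}$ pairs consisting of one subpath from each, so some pair is joined by more than $2\lambda$ of our paths. Take the two whose first vertices are farthest apart.
\end{proof}

To {\it switch} along these two paths, add them, and delete the edges and inner vertices of the two subpaths of $Q$ and $Q'$ between their ends. This decreases the number of edges by at least $1$ and at most $2\sigma$. We apply the lemma to a cycle by ignoring one of its edges. A switch then merges a path and a cycle into a path with the same ends, or two cycles into one.

\begin{lem}\label{lem:transfer}
There is a set $W\subseteq V(H)$ with $|W|\le n^{0.91}$ such that $G$ has at least $(\frac12-o(1))\cir(H-W)$ consecutive odd cycle lengths, and as many consecutive even ones.
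\end{lem}

\begin{proof}
Use the notation of Lemma \ref{lem:flex}, and let $W:=U\cup V(P)$. By \eqref{eq:circ} and Lemma \ref{lem:pair}, a switch in $H-U$ merges $P$ with a longest cycle of $H-W$. Hence $\max J\ge\cir(H-W)$.

Let $P'$ be any $(u,w)$-path in $H-U$ of length at least $n^{0.9}$. Partition its vertices into consecutive subpaths $P_1,P_2,P_3,P_4$ with $|P_1|=|P_3|=\cei{n^{0.8}}$ and $|P_2|,|P_4|\ge n^{0.9}/3$. Apply Lemma \ref{lem:pair} to $P_2$ and $P_4$, avoiding $U\cup P_1\cup P_3$, and switch. If the two new paths meet $P_2$ and $P_4$ in the same order, the result is a $(u,w)$-path. Otherwise it is the disjoint union of a $(u,w)$-path containing $P_1$ and a cycle containing $P_3$, and a second switch in $H-U$ merges these. Either way we obtain a $(u,w)$-path in $H-U$ that is shorter than $P'$ by at least $1$ and at most $4\sigma$.

Repeating this, we find $J'\subseteq J$ with gaps at most $4\sigma$ and span at least $\cir(H-W)-n^{0.9}$, which is $(1-o(1))\cir(H-W)$ by \eqref{eq:circ}. As the span of $I$ exceeds $4\sigma$, the set $I+J'$ has gaps at most $8\lambda$.

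If $|\ell_1-\ell_2|\le3\lambda$, then $\{\ell_1,\ell_2\}+E$ contains $8\lambda$ consecutive integers. So the cycle lengths of $G$ include an interval whose span is at least that of $J'$. Otherwise all elements of $I+J'$ have the same parity, so $E+I+J'$ is an arithmetic progression with difference two. Its translates by $\ell_1$ and $\ell_2$ consist of cycle lengths and have opposite parities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
Take $F:=H-W$, with $W$ from Lemma \ref{lem:transfer}. By \eqref{eq:H} and Lemma \ref{lem:robust}, its average degree is at least $(1-O(1/g))d$.
\end{proof}

\medskip

\noindent{\bf Step 5. A cycle as long as the Moore bound.}

\smallskip

If $n$ is close to $n_0$, we shall see that $H$ is nearly regular, and we need a nearly spanning cycle. Such cycles are known in nearly regular expanders of large degree \cite{LMS}; see also \cite{MZ}, where long cycles are built from families of disjoint cycles. Here the degree may be three, and we use the girth instead.

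For a family $\cC$ of disjoint cycles, let $V(\cC)$ be the set of vertices that it covers. Given $L$, call a cycle {\it short} if its length is less than $3L/2$. A {\it link} of $\cC$ is a path with no inner vertex in $V(\cC)$ that joins two different cycles of $\cC$, at least one of them short.

\begin{lem}\label{lem:round}
Let $L$ be a sufficiently large integer, let $\Gamma$ be a graph with at most $n$ vertices, and let $\cC$ be a family of disjoint cycles of length at least $L$ in $\Gamma$. Then there is such a family $\cC'$ with $|V(\cC')|\ge|V(\cC)|-3nL^{-1/4}$ that has at most $4nL^{-1/2}$ disjoint links in $\Gamma$.
\end{lem}

\begin{proof}
Let $s:=\cei{L^{3/4}}$. Choose $\cC'$ to maximize the number of covered vertices minus $2s$ times the number of short cycles. As $|\cC|\le n/L$, the bound on $|V(\cC')|$ holds. Suppose that there are more than $4nL^{-1/2}$ disjoint links.

On each $C\in\cC'$, independently choose a uniformly random origin, and mark $\flo{|C|/L}$ segments of $s$ vertices starting at positions $0,L,2L,\dots$. Each vertex of $C$ is marked with probability at least $s/(2L)$. So for some outcome, more than $n/L$ of the disjoint links have both ends marked. There are at most $n/L$ segments, so the loopless multigraph that these links form on the segments has a cycle, say of length $k\ge2$. A short cycle carries only one segment, so at least $k/2$ short cycles are involved.

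Add these $k$ links. In each of the $k$ segments, delete the edges and inner vertices of the subpath between the two ends of links. The cycles involved break into arcs of length at least $L-s$, which the links join into disjoint cycles. Each new cycle contains at least two arcs, because a link joins different old cycles. So no new cycle is short. We have lost fewer than $ks$ vertices and removed at least $k/2$ short cycles, contrary to the choice of $\cC'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be as in Lemma \ref{lem:transfer}. It suffices to show that $\cir(H-W)\ge(1-o(1))n_0$. This follows from \eqref{eq:circ} if $n\ge g^5n_0$. So by \eqref{eq:moore} we may assume that
\begin{equation}\label{eq:small}
n\le4g^5(d-1)^h.
\end{equation}
We show that in this case $\cir(H-W)\ge(1-o(1))n$, which is enough by \eqref{eq:H}.

\medskip
\noindent{\bf Claim 3.} {\it For some integer $\Delta\ge\flo d$, the graph $H-W$ has a subgraph $F$ with maximum degree at most $\Delta$ and $2e(F)\ge(1-o(1))\Delta n$.}
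\smallskip

Repeatedly delete vertices of degree at most one from $H$. Each deletion decreases the sum of $\max\{0,3-\deg v\}$ over all vertices $v$, which is initially at most $3z(H)$. The remaining graph $H^\circ$ therefore has $(1-o(1))n$ vertices and average degree $\bar d\ge(1-O(g^{-2}))d$.

Put $\phi(x):=x\log(x-1)$ and $\psi(x):=\phi(x)-\phi(\bar d)-\phi'(\bar d)(x-\bar d)$. By \eqref{eq:entropy} and \eqref{eq:small},
$$\sum_v\psi(d_{H^\circ}(v))\le2e(H^\circ)\Big(\frac{\log n}h-\log(\bar d-1)\Big)\le o(\bar dn).$$
Now $\phi''(x)=(x-2)/(x-1)^2$ is nonnegative for $x\ge2$ and at least $1/(2x)$ for $x\ge\bar d$. So $\psi\ge0$ on $[2,\infty)$, and
$$\psi(x)\ge\frac x2\Big(\log\frac x{\bar d}-1+\frac{\bar d}x\Big)\qquad\text{for }x\ge\bar d.$$
Hence for every fixed $\delta>0$, the vertices of degree more than $(1+\delta)\bar d$ meet $o(\bar dn)$ edges of $H^\circ$. The same then holds for some $\delta=o(1)$ with $\delta\ge1/g$. Delete these vertices and $W$, and put $\Delta:=\flo{(1+\delta)\bar d}$. By Lemma \ref{lem:robust}, this proves Claim 3.

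\medskip
\noindent{\bf Claim 4.} {\it $F$ has a family $\cC_0$ of disjoint cycles covering $(1-o(1))n$ vertices.}
\smallskip

Consider edge weights in $[0,1]$ on $F$ with sum at most $3$ at each vertex. Take an extreme point of this polytope with maximum total weight, which is at least $3e(F)/\Delta$. The number of fractional edges is at most the number of tight vertices incident with them, and each such vertex meets at least two fractional edges. So the fractional edges form disjoint cycles on which consecutive weights add up to $1$. Rounding each of these at most $n/g$ cycles to a maximum matching loses at most $1/2$. We obtain $F_3\subseteq F$ with maximum degree at most three and $(3/2-o(1))n$ edges. In the same way we obtain $F_2\subseteq F_3$ with maximum degree at most two and $(1-o(1))n$ edges.

Only $o(n)$ vertices have degree less than three in $F_3$, and the set $T$ of vertices of degree one in $F_2$ has size $o(n)$. Fix an integer $r$, and let $Y$ be a maximal set of vertices at pairwise distance more than $2r$ in $F_3$. The balls of radius $r$ around them are disjoint, and each contains either $2^r$ vertices or a vertex of degree less than three. Hence $|Y|\le2^{-r}n+o(n)$.

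Every vertex of $F_3$ is within distance $2r$ of $Y$. So we can connect the vertices of $Y\cup T$ within each component of $F_3$, using at most $(4r+1)|Y\cup T|$ edges in total. Each component contains an even number of vertices of $T$, so some subset $E'$ of these edges has odd degree exactly at the vertices of $T$. In the symmetric difference of $E(F_2)$ and $E'$, every degree is even and at most three. It is therefore a union of disjoint cycles, with at least $(1-(4r+1)2^{-r}-o(1))n$ edges. As $r$ is arbitrary, Claim 4 follows.

\medskip

Let $L_0:=g$ and $L_{i+1}:=\cei{3L_i/2}$, so that $\sum_iL_i^{-1/4}=o(1)$. Given a family $\cC_i$ of disjoint cycles of length at least $L_i$, apply Lemma \ref{lem:round} with $L=L_i$ and
$$\Gamma=F[V(\cC_i)]\quad\text{if }L_i<\lambda^8,\qquad \Gamma=H-W\quad\text{otherwise}.$$
Let $S_i$ be the set of vertices on the short cycles of the resulting family $\cC_i'$, and discard these cycles to get $\cC_{i+1}$. Stop as soon as $L_i\ge n^{0.92}$. We show that $\sum_i|S_i|=o(n)$.

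First consider the rounds with $L_i<\lambda^8$. For $A\subseteq V(F)$ put $\mu(A):=|A|-2e(F[A])/\Delta$. Then $\mu\ge0$ and $\mu(V(\cC_0))=o(n)$, and deleting a vertex increases $\mu$ by at most one. The vertex set of a short cycle $C$ spans at most $0.45\Delta|C|$ edges of $F$. Otherwise Lemma \ref{lem:AHL} and \eqref{eq:small} give the contradiction
$$2\lambda^8>|C|\ge(0.9\Delta-1)^h\ge\Delta^{h/3}\ge(d-1)^{h/3}\ge n^{1/4}.$$
The edges of $F$ from a short cycle to another cycle of $\cC_i'$ are links. By considering a maximal matching among them, we see that there are at most $8\Delta nL_i^{-1/2}$ such edges. Therefore
$$\mu(V(\cC_{i+1}))\le\mu(V(\cC_i))+3nL_i^{-1/4}+16nL_i^{-1/2}-0.1|S_i|.$$
Summing shows that these rounds discard $o(n)$ vertices.

Now let $\lambda^8\le L_i<n^{0.92}$, and suppose that $|S_i|>n^{0.93}$. Divide the short cycles into two groups, each covering at least $|S_i|/3$ vertices. Lemma \ref{lem:connect}(b) gives at least $|S_i|/(6\lambda^2)$ disjoint paths between the groups in $H-W$, and each of them begins with a link. So $|S_i|\le24\lambda^2nL_i^{-1/2}\le24nL_i^{-1/4}$. As there are $O(\log n)$ rounds, these rounds also discard $o(n)$ vertices.

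We end with at most $n^{0.08}$ disjoint cycles in $H-W$, each of length at least $n^{0.92}$, that cover $(1-o(1))n$ vertices. While there are at least two, apply Lemma \ref{lem:pair} to one of them and the union of the others, and switch. Each switch merges two cycles and loses at most $2\sigma$ vertices. The final cycle has length $(1-o(1))n$, as required.
\end{proof}

\section{Concluding remarks}
Let $F$ have average degree at least $d>4$ and large girth $g$. Some block $B$ of $F$ has $2e(B)\ge d(|B|-1)$. Subdivide one edge of $B$ if it is bipartite. We get a non-bipartite 2-connected graph with average degree at least $(1-2/|B|)d$ and at most $\cir(F)/2$ odd cycle lengths. By Lemma \ref{lem:AHL}, $|B|$ is at least exponential in $g$. So Theorem \ref{thm:main} with a constant $c>\frac12$ in place of $\frac12$ would imply $|F|\ge(2c-o(1))n_0(d,g)$.

The same construction shows in what sense Theorem \ref{thm:circ} is sharp. Among graphs of average degree at least $d$ and girth at least $g$, let $\cir(d,g)$ be the least circumference, and let $t(d,g)$ be the largest number of consecutive odd lengths guaranteed in those that are non-bipartite and 2-connected. For an absolute constant $\kappa$, all $d\ge4$ and large $g$,
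$$\Big(\frac12-o(1)\Big)\cir\big((1-\kappa/g)d,\,g\big)\le t(d,g)\le\frac12\cir\big((1+\kappa/g)d,\,g\big).$$

For bounded girth, Corollary \ref{coro:all} does not identify the best constant, and we have not determined it. It is not always $\frac12$. For $m$ much larger than $k$, the graph $K_{k,m}$ with one edge subdivided has average degree close to $2k$ and only $k-1$ odd cycle lengths, while $n_0(2k,4)=4k$.

Finally, the proof applies to even lengths with no connectivity assumption. This improves the numbers of lengths found in \cite{SV} and \cite{FMa} when the girth is large.

\begin{thm}
Every graph of girth at least $g$, with average degree at least $d\ge4$ or minimum degree at least $d=3$, contains at least $(\frac12-o(1))\,n_0(d,g)$ cycles of consecutive even lengths as $g\to\infty$.
\end{thm}

\begin{proof}
Define $d$, $\beta$ and $G_0$ as in Step 1, and let $B$ be an end-block of $G_0$. Then $z(B)\le1$ and $|B|\ge g$. If $d\ge4$, the rest of $G_0$ has average degree at most $d$, so $2e(B)\ge d(|B|-1)$. Thus $\beta(B)\le2\le\gamma(|B|)|B|$, and we can choose $H$ inside $B$ and run Section 2 with $B$ in place of $G$. If $B$ is non-bipartite, Lemma \ref{lem:transfer} already supplies even lengths. If $B$ is bipartite, omit $K_0$ from the proof of Lemma \ref{lem:flex} and replace $\{\ell_1,\ell_2\}$ by $\{0\}$. All elements of $I+J$ are then even, and the rest of the argument is unchanged.
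\end{proof}

\end{document}
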